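\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\bs}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The threshold for Stein compacts]
{The threshold for Stein compacts in Levi-flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

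\begin{abstract}
To a compact strongly pseudoconvex set $A$ in a Levi-flat hypersurface of
class $\cC^1$ we attach an index $\sigma(A)$ which depends only on the CR
structure. We prove that $A$ is a Stein compact if $\sigma(A)>1$ and is not one
if $\sigma(A)<1$; both alternatives occur when $\sigma(A)=1$. For sets with
regular boundary, uniform $\cH$-convexity is equivalent to $\sigma(A)>1$.
The index is infinite when the leaves have trivial infinitesimal holonomy, which
solves a problem of Forstneri\v c and Laurent-Thi\'ebaut.
\end{abstract}
\maketitle

\section{Introduction}
A compact set in a complex manifold $X$ is a {\em Stein compact} if it has
arbitrarily small open Stein neighborhoods. We study this property for subsets of
a {\em Levi-flat} hypersurface $M\subset X$, that is, a real hypersurface
foliated by complex hypersurfaces. The worm domain of Diederich and Forn\ae ss
\cite{DF} shows that a global obstruction is to be expected. Bedford and
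Forn\ae ss \cite{BeF} measured this obstruction for a single complex curve in a
pseudoconvex boundary.

Let $\rho$ be a strongly plurisubharmonic $\cC^2$ function on an open set
$U\subset X$. If
\begin{equation}\label{A}
   A=\{x\in M\cap U\colon \rho(x)\le 0\}
\end{equation}
is compact, it is called a {\em compact strongly pseudoconvex set in $M$}.
The main theorem of Forstneri\v c and Laurent-Thi\'ebaut
\cite[Theorem 1.1]{FL} says that $A$ is a Stein compact when $M$ is orientable
and of class $\cC^3$, and its foliation is given near $A$ by a closed nonvanishing
$\cC^2$ one-form. Such a form rules out all holonomy. They showed by an example
that some hypothesis is needed, and asked whether one may allow leaves whose
holonomy is only infinitesimally trivial \cite[Problem 9.1]{FL}.

In this paper we allow an arbitrary foliation and find the threshold at which
Stein neighborhoods cease to exist. Cover $M$ by foliation charts $V_j$ with
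transverse coordinates $t_j$. A {\em weight of order $s\ge0$} on an open set
$W\subset M$ is a family of positive continuous functions $f_j$ on $W\cap V_j$
such that
\[
     f_j=|dt_j/dt_k|^s f_k \quad\text{on } W\cap V_j\cap V_k.
\]
A weight of order one is a positive section of the unoriented normal bundle of the
foliation; it may be regarded as the infinitesimal thickness of a neighborhood of
$M$. The transition factors are locally constant along the leaves. Hence it makes
sense to call a weight {\em plurisuperharmonic} if each $f_j$ is
plurisuperharmonic along the leaves. The {\em index} of a compact set
$K\subset M$ is
\[
 \sigma(K)=\sup\{s\colon \text{a plurisuperharmonic weight of order $s$
 exists near $K$}\}.
\]
This number in $[0,+\infty]$ depends only on the CR structure of $M$ near $K$.

As in \cite{FL}, a compact set $K$ is {\em uniformly $\cH$-convex} if for some
$c\ge1$ and all large integers $\nu$ there is a Stein open set which contains the
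$1/(c\nu)$-neighborhood of $K$ and lies in its $c/\nu$-neighborhood.
Here is our main result.

\begin{theorem}\label{main}
Let $M$ be a Levi-flat hypersurface of class $\cC^1$, orientable or not, in a
complex manifold $X$, and let $A$ be a compact strongly pseudoconvex set
\eqref{A} in $M$.
\begin{itemize}
\item[(a)] If $\sigma(A)>1$ then $A$ is a Stein compact.
\item[(b)] If $\sigma(A)<1$ then $A$ is not a Stein compact. In fact, there is an
open ball in $X$, centered at a point of $A$, which lies in every Stein open
neighborhood of $A$.
\item[(c)] If $0$ is a regular value of $\rho|_M$, then $A$ is uniformly
$\cH$-convex if and only if $\sigma(A)>1$.
\end{itemize}
\end{theorem}

The three parts are proved in \S3, \S4 and \S5. The theorem does not decide whether
$A$ is a Stein compact when $\sigma(A)=1$, and no statement in terms of the index
can do so. In \S7 we give two sets of index one in the same real analytic
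hypersurface, of which exactly one is a Stein compact. Their defining functions
even agree to infinite order along the only leaf with holonomy. The critical case
is exceptional: for a given $\rho$, at most one of the compact sets
$M\cap\{\rho\le c\}$ has index one (Proposition \ref{monotone}).

We call a loop in a leaf {\em hyperbolic} if the derivative of its holonomy map
at the base point is different from $\pm1$. Such loops are the only reason for
the index to be finite.

\begin{theorem}\label{holonomy}
Let $M$, $U$ and $\rho$ be as above. An open set $V\subset M\cap U$ contains no
hyperbolic loop if and only if $\sigma(K)=+\infty$ for every compact $K\subset V$.
In particular, a compact strongly pseudoconvex set is a Stein compact if it has a
neighborhood in $M$ without hyperbolic loops.
\end{theorem}

This theorem, proved in \S6, contains \cite[Theorem 1.1]{FL}. It also gives a
positive answer to \cite[Problem 9.1]{FL}, with triviality to the first order
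being sufficient.

\begin{corollary}\label{problem}
Suppose that the foliation of a $\cC^1$ Levi-flat hypersurface $M$ is simple
outside finitely many leaves, each of which has trivial infinitesimal holonomy.
Then every compact strongly pseudoconvex set in $M$ is a Stein compact.
\end{corollary}

For arbitrary compact sets we obtain the following characterization, in which no
critical case is left over.

\begin{theorem}\label{general}
Let $K$ be a compact subset of a $\cC^1$ Levi-flat hypersurface $M\subset X$. If
some neighborhood of $K$ in $M$ is a Stein compact in $X$, then $\sigma(K)>1$.
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $K$ has a basis of neighborhoods in $M$ which are Stein compacts in $X$.
\item[(ii)] $K$ has a basis of neighborhoods in $M$ which are compact strongly
pseudoconvex sets, and $\sigma(K)>1$.
\end{itemize}
\end{theorem}

Thus, if the set \eqref{A} has any Stein neighborhood basis at all, then
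$M\cap\{\rho\le c\}$ is uniformly $\cH$-convex for each regular value $c<0$ of
$\rho|_M$. The same index governs both of the pieces into which $M$ cuts a
strongly pseudoconvex domain; compare \cite[Theorem 1.4]{FL}.

\begin{corollary}\label{sides}
In Theorem \ref{main} assume that $M\cap U=\{v=0\}$, where $v\in\cC^1(U)$ and
$dv\neq0$ on $M\cap U$. Assume also that $\{\rho\le0\}$ is compact, and that $0$
is a regular value of $\rho$ and of $\rho|_M$. Then each of the sets
$D^\pm=\{\rho\le0,\ \pm v\ge0\}$ is uniformly $\cH$-convex if and only if
$\sigma(A)>1$, and neither is a Stein compact if $\sigma(A)<1$.
\end{corollary}

The differential inequality behind $\sigma$ is known from the study of smoothly
bounded pseudoconvex domains. For $s=1$ it is the Levi-flat case of the condition by
which \c Sahuto\u glu \cite{Sah} characterized {\em strong} Stein neighborhood
bases, those formed by the sublevel sets of one smooth defining function. For
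$s=\gamma/(\gamma-1)$ it appears in the formula for the Steinness index due to Yum
\cite{Y1,Y2} and Adachi and Yum \cite{AY}. For smooth $M$, Theorem \ref{main}(a)
is therefore a close relative of their sufficient conditions, although their
computations use three derivatives of the hypersurface.

Necessity in those papers is obtained by differentiating a smooth family of
neighborhoods. Whether an arbitrary Stein neighborhood basis yields a strong one
is posed as a question in \cite{Sah}. The main new step here is
Proposition \ref{key}, which extracts a weight from a single thin pseudoconvex
neighborhood of arbitrary shape. For Levi-flat compacts it shows that the analogous
implication holds after an arbitrarily small shrinking of the set, and \S7 shows
that the shrinking cannot be avoided.

\section{Preliminaries}
Throughout, $X$ has dimension $n\ge2$ and carries a smooth Hermitian metric, and
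$M$ is a $\cC^1$ hypersurface with a $\cC^1$ foliation by complex hypersurfaces.
(The regularity of the foliation is automatic by \cite{BaF}.) Shrinking $X$ we
assume that $M$ is closed. The function $\rho\in\cC^2(U)$ is always strongly
plurisubharmonic. When dealing with a compact set \eqref{A} we replace $U$ by a
relatively compact neighborhood of $A$. There is then a $c_1>0$ such that the sets
\[
    A_c=\{x\in M\cap U\colon\rho(x)\le c\},\qquad c\le c_1,
\]
are compact; those with $c>0$ form a basis of neighborhoods of $A$ in $M$.

An open set $\Omega\subset X$ is called {\em pseudoconvex} if every point of $X$
has a neighborhood $B$ such that $\Omega\cap B$ is Stein. This class contains the
Stein open sets and is closed under finite intersections. We shall use the theorem
of Elencwajg \cite{El}: {\em in a complex manifold which carries a strongly
plurisubharmonic function, every relatively compact pseudoconvex open set is
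Stein.}

Near any point of $M$ there are holomorphic coordinates
$(z,w)\in\C^{n-1}\times\C$ in which $M$ is parametrized by
$(z,t)\mapsto(z,h(z,t))$. Here $z$ runs over a ball and $t$ over a bounded interval,
$h$ is of class $\cC^1$ and holomorphic in $z$, and $h_t=\di h/\di t\ne0$. We call
this a {\em chart}; its {\em plaques} are the sets $t=\text{const}$. The function
$h_t$ is holomorphic in $z$, as a locally uniform limit of difference quotients.

An {\em atlas} on a compact set $K\subset M\cap U$ consists of
\begin{itemize}
\item finitely many charts $V_j$, each relatively compact in a larger chart
$\widehat V_j\subset M\cap U$ with the same coordinates;
\item open sets $V_j'\Subset V_j''\Subset V_j$ such that the $V_j'$ cover $K$;
\item functions $\chi_j\colon V_j\to[0,1]$, smooth in $(z,t)$, equal to $1$ on
$V_j'$ and compactly supported in $V_j''$.
\end{itemize}
We write $b_{jk}=|dt_j/dt_k|$. Changes of charts are of class $\cC^1$, so there is
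an $L>1$ such that small distances measured in two charts of the atlas differ at
most by the factor $L$. All estimates below are uniform on the charts of a fixed
atlas.

For $x=(z,t)\in V_j$ we introduce holomorphic coordinates on $X$, centered at $x$,
by
\[
 \Phi_x(\xi,\zeta)=\Phi^j_x(\xi,\zeta)=
 \bigl(z+\xi,\ h(z+\xi,t)+\zeta\,h_t(z+\xi,t)\bigr).
\]
The plaque of $x$ is $\{\zeta=0\}$, and $d\zeta=dt$ on $T_xM$. For fixed $t$ the
map is holomorphic in $(z,\xi,\zeta)$. If $x\in V_j\cap V_k$ and
$\Phi^j_x(\xi,\zeta)=\Phi^k_x(\xi',\zeta')$, then $\zeta$ is divisible by
$\zeta'$, and the Cauchy estimates give
\begin{equation}\label{change}
 \zeta=\frac{dt_j}{dt_k}(x)\,\zeta'\bigl(1+O(|\xi'|+|\zeta'|)\bigr),
 \qquad \xi=O(|\xi'|+|\zeta'|).
\end{equation}

A weight is {\em regular} if its $z$-derivatives of order $\le2$ exist and are
continuous in $(z,t)$. Let $1/g_j$ be the length of
$\di/\di t_j=h_t\,\di/\di w$ in the quotient bundle $TX|_M/T^\C M$, where $T^\C M$
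is the tangent bundle of the foliation. Then $g=(g_j)$ is a weight of order one,
and it is regular by the Cauchy estimates. Let $v_j$ be the signed distance to $M$
near $V_j$, positive on the side into which $ih_t\,\di/\di w$ points. Since $M$ is
of class $\cC^1$,
\begin{equation}\label{distance}
  v_j(\Phi_x(\xi,\zeta))=\frac{\Im\zeta}{g_j(z+\xi,t)}+o(|\zeta|)
  \quad\text{as }\zeta\to0,
\end{equation}
uniformly in $x$ and in small $\xi$.

We denote by $\cL\phi$ and $|\di\phi|^2$ the Hermitian forms
$\sum\phi_{z_a\bar z_b}\xi_a\bar\xi_b$ and $|\sum\phi_{z_a}\xi_a|^2$ along the
plaques. For $\lambda>0$ and $\phi$ of class $\cC^2$ in $z$,
\begin{equation}\label{ineq}
 e^{-\lambda\phi}\text{ is plurisuperharmonic}
 \iff \cL\phi\ge\lambda|\di\phi|^2 .
\end{equation}
An infimum of positive plurisuperharmonic functions is plurisuperharmonic whenever
it is lower semicontinuous. Finally, let $m>0$ be a bounded plurisuperharmonic
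function on a ball $\{|a|<R\}$, and set $\mu(r)=\min_{|a|\le r}m(a)$. By the three
circles theorem $\mu$ is concave in $\log r$. As $\mu>0$, it follows that
\begin{equation}\label{circles}
  \mu(r')\ge\Bigl(1-\frac{\log(r'/r)}{\log(R/r)}\Bigr)\mu(r),
  \qquad 0<r\le r'<R.
\end{equation}

\section{Plurisuperharmonic weights and Stein compacts}
In this section we prove Theorem \ref{main}(a). We first show that weights can be
assembled from rough local pieces which fit together only approximately.

Fix an atlas. A {\em $\delta$-weight of order $s$} on an open set $W\subset M$ is a
family of functions $f_j\colon W\cap V_j\to(0,\infty)$ which are plurisuperharmonic
along the plaques, are locally bounded above and away from zero, and satisfy
\[
    f_j\le e^{\delta}\,b_{jk}^s\,f_k\quad\text{on }W\cap V_j\cap V_k
    \text{ for all }j,k.
\]
No regularity in $t$ is required. The minimum of two $\delta$-weights of order $s$
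is again one.

\begin{lemma}\label{glue}
Given an atlas and numbers $0<s'<s$, there is a $\delta>0$ with the following
property. If an open set $W\subset M$ carries a $\delta$-weight of order $s$, then
near each compact $K\subset W\cap\bigcup_jV_j'$ there is a regular, strongly
plurisuperharmonic weight of order $s'$. In particular, $\sigma(K)\ge s'$.
\end{lemma}

It will be important that $\delta$ does not depend on $W$. The patching in the proof
is an instance of Richberg's method \cite{Ri}.

\begin{proof}
Choose a constant $C$ such that $\psi=C-\rho\ge1$ on all $V_j$. Choose $\eta>0$
such that all functions $\psi e^{-\eta\chi_j}$ are strongly plurisuperharmonic along
the plaques. Put $\theta=1-s'/s$ and $\delta=\theta\eta/7$. Let $(f_j)$ be a
$\delta$-weight on $W$, and let $W'\Subset W\cap\bigcup_j V_j'$ be an open
neighborhood of $K$.

We begin by smoothing the $f_j$. Choose $\kappa>0$ with $L^\kappa\le e^\delta$, and
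fix a small $r>0$. For $p=(z,t)$ near the closure of $W'\cap V_j''$ set
\[
   \wt f_j(p)=\inf_{|q|\le r}f_j(p+q)\,(1+|q|/\e)^\kappa ,\qquad
   q\in\C^{n-1}\times\R .
\]
The values of $f_j$ involved lie between two positive constants, so as $\e\to0$ only
vectors $q=O(\e)$ affect the infimum. Hence, for small $\e$, we have
$\wt f_j(p')\le\wt f_j(p)(1+|p-p'|/\e)^\kappa$ when $p,p'$ are close. Thus
$\wt f_j$ is continuous, and therefore plurisuperharmonic along the plaques. Using
a competitor for $\wt f_k$ as a competitor for $\wt f_j$, and the continuity of
$b_{jk}$, we get
\[
  \wt f_j\le(1+o(1))\,e^\delta L^\kappa b_{jk}^s\wt f_k
  \le e^{3\delta}b_{jk}^s\wt f_k\quad\text{on }W'\cap V_j''\cap V_k''.
\]
After a convolution in $(z,t)$ we may assume that $\wt f_j$ is smooth on
$W'\cap V_j''$, and that this inequality holds with $4\delta$ in place of $3\delta$.

The weighted geometric mean is concave and strictly increasing, so
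\[
   F_j=\wt f_j^{\,1-\theta}\,(\psi e^{-\eta\chi_j})^\theta
\]
is strongly plurisuperharmonic along the plaques. Each point of
$(W'\cap V_j'')\bs\supp\chi_j$ lies in some $V_k'$, and there
\begin{equation}\label{drop}
   F_j\ge e^{\theta\eta-4\delta}b_{jk}^{s'}F_k=e^{3\delta}b_{jk}^{s'}F_k .
\end{equation}
Let $\vartheta$ be a smooth probability density supported in $[-\delta,\delta]$.
The regularized minimum
\[
  (u_1,\dots,u_N)\mapsto\int\min_l\,(u_le^{y_l})\prod_l\vartheta(y_l)\,dy
\]
is smooth on $(0,\infty)^N$, symmetric, concave, nondecreasing and homogeneous of
degree one. An argument which exceeds $e^{2\delta}$ times another one may be omitted.

For $x\in W'\cap V_i$ let $\widehat f_i(x)$ be the regularized minimum of the
numbers $b_{ij}^{s'}F_j(x)$ over all $j$ with $x\in V_j''$. By \eqref{drop}, near a
given point $x_0$ we need only the indices $j$ with $x_0\in V_j''$. Hence
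$(\widehat f_i)$ is a regular weight of order $s'$. It is strongly plurisuperharmonic,
since at each point some partial derivative of the regularized minimum is positive.
\end{proof}

Since $M$ is only of class $\cC^1$, we construct the neighborhoods by removing pieces
of complex hypersurfaces instead of computing Levi forms.

\begin{proposition}\label{nbhd}
If $\sigma(A)>1$, there are a continuous function $\tau$ on $\overline U$,
comparable to $\dist(\cdot,M)$, and for all small $\e>0$ Stein open sets
$\Omega_\e\Subset U$ with
\begin{equation}\label{between}
 \{\rho<\e,\ \tau<\e/2\}\subset\Omega_\e\subset\{\rho<\e,\ \tau<\e\}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{glue} there is a regular, strongly plurisuperharmonic weight $f$ of
order one near a compact neighborhood $N\subset M\cap U$ of $A$. Take an atlas on $A$
whose charts lie in $N$. The quotient $f_j/g_j$ does not depend on $j$. Extend it
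from $N$ to a positive continuous function $\lambda$ on $\overline U$, and put
$\tau=\dist(\cdot,M)/\lambda$. By \eqref{distance}, for $x=(z,t)\in V_j'$ and small
$\xi$,
\begin{equation}\label{tau}
   \tau(\Phi_x(\xi,\zeta))=\frac{|\Im\zeta|}{f_j(z+\xi,t)}+o(|\zeta|).
\end{equation}
Taylor's formula gives $r,\mu>0$ and holomorphic quadratic polynomials $P_x$ with
uniformly bounded coefficients such that
\[
  P_x(0)=f_j(x),\qquad \Re P_x(\xi)\ge(1+\mu|\xi|^2)f_j(z+\xi,t)
  \quad(|\xi|\le r).
\]

The compact sets $\{\rho\le\e,\ \tau\le\e\}$ decrease to $A$ as $\e\to0$. Let
$Y_\e=\{\rho\le\e,\ \tau=\e\}$, and let $y=(z,w)\in Y_\e$ in a suitable chart. If
$t$ minimizes $|w-h(z,t)|$, then $(w-h)/h_t$ is purely imaginary. For small $\e$ we
can therefore write $y=\Phi_x(0,i\eta f_j(x))$ with $x\in V_j'$ and $\eta\in\R$,
and $|\eta|=\e(1+o(1))$ by \eqref{tau}. The compact piece of complex hypersurface
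\[
    S_y=\{\Phi_x(\xi,i\eta P_x(\xi))\colon|\xi|\le r\}
\]
passes through $y$, and on it \eqref{tau} gives
$\tau\ge\e(1+\mu|\xi|^2-o(1))$, uniformly in $y$. So for small $\e$ we have
$\tau\ge\e/2$ on $S_y$, and $\tau\ge\e':=\e(1+\mu r^2/2)$ on its edge $|\xi|=r$.

Let $E$ be the closure of $\bigcup_{y\in Y_\e}S_y$, and set
\[
    \Omega_\e=\{\rho<\e,\ \tau<\e\}\bs E .
\]
This set satisfies \eqref{between}. Given $p\in\overline\Omega_\e$, take a coordinate
ball $B\subset U$ around $p$ on which $\tau<\e'$. Each $S_y\cap B$ is empty or a closed
complex hypersurface in $B$, so $B\bs S_y$ is pseudoconvex. The interior of the
intersection of these sets, which is $B\bs E$, is pseudoconvex too, and so is
$B'=(B\bs E)\cap\{\rho<\e\}$. Since $Y_\e\subset E$, the function $\tau$ omits the
value $\e$ on $B'$. Hence $\Omega_\e\cap B$ is a union of components of $B'$.
Thus $\Omega_\e$ is pseudoconvex, and it is Stein by Elencwajg's theorem.
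\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By \eqref{between} the sets $\Omega_\e$ form a basis of neighborhoods of $A$.
\end{proof}

\section{Weights induced by pseudoconvex neighborhoods}
In this section we prove Theorem \ref{main}(b). For an open set $\Omega\subset X$
and $x\in M$ put
\[
  d_\Omega(x)=\dist(x,X\bs\Omega),\qquad
  \ell_\Omega(x)=\min\{1,\dist(x,M\bs\Omega)\}.
\]
If $\Omega$ is pseudoconvex, Oka's lemma suggests only that $\log d_\Omega$ behaves like
a plurisuperharmonic function. We show that the same is true of $d_\Omega^{\,s}$ for
every $s<1$, wherever $\Omega$ reaches much further along $M$ than across it. The
reason is that the complement of $\Omega$ then splits locally into two parts, each
lying essentially in a half-plane of the variable $\zeta$. On a half-plane,
$|\zeta|^s$ is comparable to a positive harmonic function.

\begin{proposition}\label{key}
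Fix an atlas. There is a constant $C_0\ge1$, and for each $s\in(0,1)$ a constant
$C_s$, such that for every $\delta>0$ the following holds with some
$\kappa=\kappa(s,\delta)>0$. If $\Omega\subset X$ is any pseudoconvex open set, then
\[
   G=\{x\in M\colon d_\Omega(x)<\kappa\,\ell_\Omega(x)\}
\]
carries a $\delta$-weight $(f_j)$ of order $s$ such that
\begin{itemize}
\item[(i)] $C_s^{-1}d_\Omega\le f_j^{1/s}\le C_0\,d_\Omega$;
\item[(ii)] for each $x\in G\cap V_j$ there is a point $y\notin\Omega$ with
\[
 \dist(x,y)\le C_s\,d_\Omega(x),\qquad
 f_j(x)^{1/s}\ge C_0^{-1}\dist(y,M)-\delta\,d_\Omega(x).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Write $d=d_\Omega$, and note that $0<d<\kappa$ on $G$. We shall impose finitely many
smallness conditions on $\kappa$, none of which depends on $\Omega$.

{\em Step 1: the definition of $f_j$.}
Let $x\in G\cap V_j$. Suppose that $\Phi_x^{-1}(\Omega)$ contains a small truncated
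cone $\{|\xi|\le|\zeta|\le r\}$. The discs $\{\xi\}\times\{|\zeta|\le r\}$ with
$|\xi|\le r$ have their boundaries in this cone, and the one with $\xi=0$ lies in it.
By the continuity principle they all lie in $\Phi_x^{-1}(\Omega)$. Hence $d(x)>r/C_0$
for a constant $C_0$ depending only on the atlas. Taking $r=C_0d(x)$ we conclude that
\begin{equation}\label{cone}
 \Phi_x(\xi,\zeta)\notin\Omega\quad\text{for some }(\xi,\zeta)
 \text{ with }|\xi|\le|\zeta|\le C_0d(x).
\end{equation}
We also arrange that $C_0\ge1$ and that $g_j>1/C_0$ on $\overline V_j$.

For small $(\xi,\zeta)$ with $y=\Phi_x(\xi,\zeta)\notin M$ put
\[
   H(y)=H^j_x(y)=\Re\bigl((\mp i\zeta)^s\bigr)\quad\text{if }\pm v_j(y)>0,
\]
using the principal branch. By \eqref{distance} we have
$|\arg(\mp i\zeta)|\le\pi/2+o(1)$. Since $s<1$, there is a $c=c(s)\in(0,1)$ such that
\begin{equation}\label{H}
    c|\zeta|^s\le H\le|\zeta|^s
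\end{equation}
for $(\xi,\zeta)$ in a neighborhood of the origin depending only on $s$. Choose
$\Lambda=\Lambda(s)$ with $c\Lambda^s>2C_0^s$, and define
\begin{equation}\label{fj}
 f_j(x)=\min\bigl\{H(y)\colon y=\Phi_x(\xi,\zeta)\notin\Omega,\
 |\xi|\le|\zeta|\le\Lambda d(x)\bigr\}.
\end{equation}
For small $\kappa$ these points $y$ are closer to $x$ than $\ell_\Omega(x)$, so they
are not on $M$. They form a nonempty compact set, and the minimum exists.

The upper bound in (i) follows from \eqref{cone} and \eqref{H}. The lower bound follows
from \eqref{H} and $d(x)\le\dist(x,y)=O(|\zeta|)$. For (ii) let $y$ realize the minimum.
By \eqref{distance}, for small $\kappa$,
\[
   \Re(\mp i\zeta)=\pm\Im\zeta\ge C_0^{-1}\dist(y,M)-\delta\,d(x).
\]
It remains to observe that $\Re(u^s)\ge(\Re u)^s$ when $\Re u>0$. This holds because
$\log\cos$ is concave on $(-\pi/2,\pi/2)$ and vanishes at $0$.

{\em Step 2: plurisuperharmonicity.}
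By \eqref{change} there is a $C_1>1$ such that, near its vertex, the cone
$|\xi'|\le|\zeta'|$ of one chart lies in the cone $|\xi|\le C_1|\zeta|$ of any other.
Choose $R>C_1$ with
\[
    1-\log C_1/\log R\ge e^{-\delta/2}.
\]
Fix $x_0=(z_0,t_0)\in G\cap V_j$, and put $d_0=d(x_0)$ and $\lambda=2(C_0d_0)^s$.
Let $p=(z,a)$, where $z$ is close to $z_0$ and $a\in\C^{n-1}$, $|a|<R$. Consider
the holomorphic family of tilted discs
\[
   \Psi(p,\zeta)=\Phi_{(z,t_0)}(a\zeta,\zeta),\qquad|\zeta|\le\Lambda d_0,
\]
and let $E=\Psi^{-1}(X\bs\Omega)$. If $\kappa$ is small in terms of $R$ and $\Lambda$,
then \eqref{H} applies, and all values of $\Psi$ are closer to $x_0$ than
$\ell_\Omega(x_0)$. So $\Psi(E)\cap M=\emptyset$. Near each point of $E$ the function
$H(p,\zeta)=H_{(z,t_0)}(\Psi(p,\zeta))$ therefore equals $\Re Q(\zeta)$, where
$Q(\zeta)=(\mp i\zeta)^s$ with a fixed sign, and $Q'\neq0$. Also, $H>\lambda$ at the
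points of $E$ with $|\zeta|=\Lambda d_0$. We claim that the positive, lower
semicontinuous function
\[
   m(p)=\min\bigl(\{\lambda\}\cup\{H(p,\zeta)\colon(p,\zeta)\in E\}\bigr)
\]
is plurisuperharmonic.

Suppose it is not, and restrict $p$ to a complex line on which $m$ fails to be
superharmonic. On some closed disc in this line, a function $m-\Re q-\e|p|^2$ with $q$ a
holomorphic polynomial and $\e>0$ attains its minimum at an interior point $p_1$.
After changing $q$ we have
\[
   m(p)\ge\Re q(p)+\e|p-p_1|^2\ \text{ near }p_1,\qquad m(p_1)=\Re q(p_1).
\]
The right side of the inequality has no local maximum, so $m(p_1)<\lambda$. Hence
$m(p_1)=\Re Q(\zeta_1)$ for some $(p_1,\zeta_1)\in E$ with $|\zeta_1|<\Lambda d_0$.
We may assume that $q(p_1)=Q(\zeta_1)$. Over a small closed disc around $p_1$ consider
the graphs $\zeta=Q^{-1}(q(p)-\eta)$ for small $\eta\ge0$. On them
$H=\Re q(p)-\eta<m(p)$, except when $\eta=0$ and $p=p_1$. So $(p_1,\zeta_1)$ is the
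only point of $E$ on these graphs. Their images under $\Psi$ violate the continuity
principle for $\Omega$. This proves the claim.

For $x=(z,t_0)$ near $x_0$, \eqref{cone} and \eqref{H} show that the minimum in
\eqref{fj} is less than $\lambda$, and is unchanged if $\Lambda d(x)$ is replaced by
$\Lambda d_0$. Thus
\[
    f_j(z,t_0)=\min_{|a|\le1}m(z,a).
\]
This function is lower semicontinuous in $z$, and hence plurisuperharmonic.

{\em Step 3: comparison of two charts.}
Suppose that also $x_0\in V_k$, and let $y$ realize $f_k(x_0)$. Then
$y=\Phi^j_{x_0}(a\zeta,\zeta)$ with $|a|\le C_1$ and $\zeta=O(\Lambda d_0)$. We have
$m(z_0,a)\le H^j_{x_0}(y)$. Indeed, this holds by definition if
$|\zeta|\le\Lambda d_0$, and otherwise $H^j_{x_0}(y)>\lambda$. Applying
\eqref{circles} to $m(z_0,\cdot)$ with $r=1$ and $r'=C_1$, we get
\[
    f_j(x_0)\le e^{\delta/2}m(z_0,a)\le e^{\delta/2}H^j_{x_0}(y).
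\]
By \eqref{change} and \eqref{H},
\[
   H^j_{x_0}(y)=b_{jk}^s\,H^k_{x_0}(y)\,(1+O(d_0)),
\]
with a constant depending only on $s$. (If $dt_j/dt_k<0$, then both $\zeta$ and the
signed distance change sign, which does not affect $H$.) For small $\kappa$ we obtain
$f_j(x_0)\le e^\delta b_{jk}^sf_k(x_0)$.
\end{proof}

\begin{remark}
The claim in Step 2 is a case of the maximum principle for complements of pseudoconvex
sets; see S\l odkowski \cite{Sl}. B\l ocki and Ko\l odziej \cite{BK} used the three
circles theorem to compare regularizations made in different charts. In Step 3 we
apply that idea to the slope $a$.
\end{remark}

A neighborhood of $A$ may reach only slightly beyond $A$ along $M$, so $G$ need not
contain $A$. Near the boundary of $A$ we use the following barrier.

\begin{lemma}\label{barrier}
Fix an atlas and $\beta\in(0,1)$. There is an $\eta_0>0$ such that, for all
$s\in[0,1]$ and $\eta\in\R$, the weight $(\eta-\rho)^\beta g_j^s$ of order $s$ is
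plurisuperharmonic where $0<\eta-\rho<3\eta_0$.
\end{lemma}

\begin{proof}
Let $r=\eta-\rho$ and $\phi=-\beta\log r-s\log g_j$. From
$|a+b|^2\le|a|^2/\beta+|b|^2/(1-\beta)$ we get
\[
 \cL\phi-|\di\phi|^2\ge\frac{\beta}{r}\,\cL\rho-s\,\cL\log g_j
   -\frac{s^2}{1-\beta}\,|\di\log g_j|^2 .
\]
This is positive for small $r$, and \eqref{ineq} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Choose $\sigma(A)<s'<s<1$ and an atlas on $A_{c_1}$. Take $\delta$ from
Lemma \ref{glue}, $\kappa$ from Proposition \ref{key}, and $\eta_0$ from
Lemma \ref{barrier} with $\beta=s$. We claim that, if $\e>0$ is small enough, no
pseudoconvex open set $\Omega\supset A$ satisfies $d_\Omega<\e$ on all of $A$.

Suppose that $\Omega$ is such a set. Choose $0<\eta<\min\{c_1,\eta_0\}$ so that
$W=\{x\in M\cap U\colon\rho(x)<\eta\}$ lies in $\Omega$ and $d_\Omega<\e$ on $W$.
The set $M\bs\Omega$ misses $W$, and $\rho$ is Lipschitz. Hence
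\[
    \kappa\,\ell_\Omega\ge2c_2(\eta-\rho)\quad\text{on }W,
\]
where $c_2>0$ is independent of $\Omega$, $\e$ and $\eta$. So the $\delta$-weight
$(f_j)$ of Proposition \ref{key} is defined on
\[
    G'=\{x\in W\colon d_\Omega<2c_2(\eta-\rho)\}.
\]
Fix $a>0$ with $ag_j^s<(c_2/C_s)^s$ for all $j$, and put $B_j=a(\eta-\rho)^sg_j^s$.
By Proposition \ref{key}(i),
\begin{itemize}
\item $B_j<f_j$ at the points of $G'$ where $d_\Omega>c_2(\eta-\rho)$;
\item if $\e$ is below a bound independent of $\Omega$ and $\eta$, then
$A_{-\eta_0}\subset G'$ and $f_j\le(C_0\e)^s<B_j$ on $A_{-\eta_0}$.
\end{itemize}
Define $F_j=\min\{f_j,B_j\}$ on $G'$ and $F_j=B_j$ on $W\bs G'$. By the first
property, $F_j=B_j$ in a neighborhood of $W\bs G'$. By the second, $F_j=f_j$ where
$\rho<-\eta_0$, while $B_j$ is plurisuperharmonic where $\rho>-2\eta_0$. Thus $(F_j)$
is a $\delta$-weight of order $s$ on $W$. Lemma \ref{glue} gives $\sigma(A)\ge s'$,
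a contradiction which proves the claim.

Consequently the compact set $\{x\in A\colon d_\Omega(x)\ge\e\}$ is nonempty for every
pseudoconvex open $\Omega\supset A$. Since finite intersections of such $\Omega$ are
pseudoconvex, these compact sets have a common point. The ball of radius $\e$ around
it lies in every $\Omega$.
\end{proof}

\section{Strict monotonicity and uniform $\cH$-convexity}
The method of \S4 produces only weights of order less than one. To go beyond this
value we show that the index grows by a definite factor when the set is shrunk.
In the next two statements, $K\subset M\cap U$ is compact and $K'$ is a compact subset
of the interior of $K$ in $M$. We fix an atlas on $K'$ whose charts $\widehat V_j$ lie
in $K$, and put $W=\bigcup_jV_j'$.

\begin{lemma}\label{gradient}
There is a constant $C$, independent of $s$, with the following property. If a
plurisuperharmonic weight of order $s$ exists near $K$, then there is one on $W$ whose
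logarithm is locally $C$-Lipschitz in $z$ in each chart.
\end{lemma}

\begin{proof}
Choose $R>0$ such that the $z$-ball of radius $R$ around each point of $V_j''$ lies in
$V_j$. Put $r_j=r_0e^{\Lambda\rho}L^{\chi_j}$. Here $\Lambda$ is so large that
$\log r_j$ is strongly plurisubharmonic along the plaques, and $r_0>0$ is so small that
$r_j\le R/e$ and the comparison of charts by the factor $L$ applies at this scale.
Given a plurisuperharmonic weight $f$ of order $s$ near $K$, set
\[
    \wt f_j(z,t)=\min\{f_j(z+\xi,t)\colon|\xi|\le r_j(z,t)\},\qquad(z,t)\in V_j''.
\]
This function is continuous. Fix a plaque and drop $t$ from the notation.

Given $z_0$, there is a holomorphic polynomial $q$ with $\Re q\le\log r_j$ near $z_0$
and equality at $z_0$. For a suitable $\xi$ with $|\xi|\le1$ we then have
$\wt f_j(z)\le f_j(z+e^{q(z)}\xi)$ near $z_0$, with equality at $z_0$. The right side
is plurisuperharmonic. As $z_0$ is arbitrary, $\wt f_j$ is plurisuperharmonic too.

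For $z'$ close to $z$, the ball of radius $r_j(z')$ around $z'$ lies in the ball around
$z$ of radius $r'=r_j(z)+|r_j(z')-r_j(z)|+|z'-z|$. By \eqref{circles},
\[
    \wt f_j(z')\ge\bigl(1-\log(r'/r_j(z))\bigr)\wt f_j(z).
\]
So $\log\wt f_j$ is locally Lipschitz in $z$, with a constant independent of $f$ and $s$.

At a point of $(V_j''\bs\supp\chi_j)\cap V_k'$ we have $r_k=Lr_j$. The ball defining
$\wt f_j$ then lies in the one defining $\wt f_k$, and $b_{jk}$ is constant on it.
Hence $\wt f_j\ge b_{jk}^s\wt f_k$ at such a point. As in Lemma \ref{glue}, the
functions
\[
   \widehat f_i(x)=\min\{b_{ij}^s\wt f_j(x)\colon x\in V_j''\},\qquad x\in W\cap V_i,
\]
are locally minima over a fixed set of indices. They form the required weight.
\end{proof}

\begin{proposition}\label{monotone}
There is a $\gamma>0$ such that $\sigma(K')\ge(1+\gamma)\,\sigma(K)$.
\end{proposition}

\begin{proof}
We combine Lemma \ref{gradient} with a perturbation like that of \cite[Lemma 1]{Sah}.
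Suppose first that $\phi$ is smooth on part of a plaque, with $\cL\phi\ge|\di\phi|^2$ and
$|\di\phi|\le C|\xi|$. Let $\psi=\e e^{\Lambda\rho}$, where $\Lambda$ is such that
$\Lambda\cL\rho\ge(2C^2+1)|\xi|^2$ in all charts, and $\e>0$ is such that $\psi\le1/2$
on $K$. Then
\begin{align*}
 \cL(\phi+\psi)-|\di(\phi+\psi)|^2
 &\ge\cL\psi-2C|\xi|\,|\di\psi|-|\di\psi|^2\\
 &\ge\psi\Bigl(\Lambda\cL\rho+\tfrac12\Lambda^2|\di\rho|^2
       -2C\Lambda|\xi|\,|\di\rho|\Bigr)\\
 &\ge\psi\,(\Lambda\cL\rho-2C^2|\xi|^2)\ \ge\ \psi\,|\xi|^2 .
\end{align*}
The last expression is at least $\gamma|\di(\phi+\psi)|^2$ for some $\gamma>0$
independent of $\phi$. By \eqref{ineq}, $e^{-(1+\gamma)(\phi+\psi)}$ is
plurisuperharmonic.

Now let $f$ be a weight of order $s$ furnished by Lemma \ref{gradient}. Convolution of
$f_j$ in $z$ preserves both plurisuperharmonicity and the Lipschitz bound for the
logarithm. We apply the above to these convolutions, written as $e^{-\phi}$, and pass to
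the limit. This shows that $(f_je^{-\psi})^{1+\gamma}$ is a plurisuperharmonic weight of
order $(1+\gamma)s$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $B\subset M$ be a Stein compact whose interior in $M$ contains $K$. Take for $U$ a
Stein neighborhood of $B$, and for $\rho$ a strongly plurisubharmonic exhaustion function
of $U$ which is negative on $B$. Let $K_1$ be a compact neighborhood of $K$ in the
interior of $B$. As $\Omega$ runs through a Stein neighborhood basis of $B$, the
functions $d_\Omega$ tend to zero uniformly on $K_1$, while $\ell_\Omega$ stays bounded
away from zero there. Proposition \ref{key} and Lemma \ref{glue} give
$\sigma(K_1)\ge1$, and Proposition \ref{monotone} gives $\sigma(K)>1$.

The compact strongly pseudoconvex set $M\cap\{\rho\le0\}$ contains $B$ and lies in $U$,
which may be taken arbitrarily close to $B$. So (i) implies (ii). Conversely, if
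$\sigma(K)>1$ then all sufficiently small compact neighborhoods of $K$ have index $>1$,
and Theorem \ref{main}(a) shows that (ii) implies (i).
\end{proof}

\begin{proposition}\label{uniform}
Let $A$ be a compact set \eqref{A}. Suppose that there are pseudoconvex open sets
$\Omega_\nu\subset X$, positive numbers $\e_\nu\to0$ and $C\ge1$ such that
$\e_\nu/C\le d_{\Omega_\nu}\le C\e_\nu$ on $A$. Then $\sigma(A)>1$.
\end{proposition}

\begin{proof}
Fix an atlas on $A_{c_1}$, put $C_2=2C_0C$, and take $\eta_0$ from Lemma \ref{barrier}
with $\beta=1/2$. Choose first $a>0$ and then $0<\eta<\min\{c_1,\eta_0/2\}$ such that
\[
   a\,\eta_0^{1/2}g_j^s>C_2,\qquad a\,(3\eta)^{1/2}g_j^s<1/C_2
\]
for all $j$ and all $s\in[0,1]$.

Let $0<s'<s<1$, and take $\delta\le1/(2C_0C^2)$ as in Lemma \ref{glue}. For large $\nu$,
Proposition \ref{key} applied to $\Omega_\nu$ gives a $\delta$-weight $(f_j)$ near
$A_{-\eta}$. Let $x\in A_{-\eta}$ and let $y$ be as in part (ii) of that proposition.
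If $\nu$ is large, the point of $M$ nearest to $y$ belongs to $A$, so
$\dist(y,M)\ge\e_\nu/C$. Parts (i) and (ii) now give
\[
    1/C_2\le\e_\nu^{-s}f_j\le C_2\quad\text{on }A_{-\eta}\cap V_j .
\]
Put $B_j=a(\eta-\rho)^{1/2}g_j^s$. Define $F_j=\min\{\e_\nu^{-s}f_j,B_j\}$ where
$\rho<-\eta$, and $F_j=B_j$ where $-2\eta<\rho<\eta$. The two definitions agree on the
overlap, and $F_j=\e_\nu^{-s}f_j$ where $\rho<-\eta_0$. By Lemma \ref{barrier}, $(F_j)$
is a $\delta$-weight of order $s$ on $M\cap\{\rho<\eta\}$. Hence
$\sigma(A_{\eta/2})\ge s'$.

Since $\eta$ does not depend on $s'$, we get $\sigma(A_{\eta/2})\ge1$.
Proposition \ref{monotone} yields $\sigma(A)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
If $0$ is a regular value of $\rho|_M$, then near $A$ the functions $\dist(\cdot,A)$ and
$\max\{\rho,\dist(\cdot,M)\}$ are comparable. So if $\sigma(A)>1$, then $A$ is uniformly
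$\cH$-convex by \eqref{between}. Conversely, the neighborhoods in the definition of
uniform $\cH$-convexity satisfy the hypothesis of Proposition \ref{uniform} with
$\e_\nu=1/\nu$. The upper bound for $d_{\Omega_\nu}$ is seen by moving from a point of $A$
in a direction normal to $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sides}]
It suffices to treat $D^+$. We shrink $U$ to a relatively compact neighborhood of
$\{\rho\le0\}$. Let $\sigma(A)>1$, and put
$\Omega_\e^+=\Omega_\e\cup\{\rho<\e,\ v>0\}$ with $\Omega_\e$ as in
Proposition \ref{nbhd}. This set coincides with $\{\rho<\e\}$ in the open set
$\{v>0\}\cup\{\tau<\e/2\}$, and with $\Omega_\e$ in $\{v<0\}$. So for small $\e$ it is
pseudoconvex and relatively compact in $U$, hence Stein. By transversality,
$\dist(\cdot,D^+)$ is comparable to $\max\{\rho,-v,0\}$ near $D^+$. Therefore $D^+$ is
uniformly $\cH$-convex.

The converse follows from Proposition \ref{uniform} as above, now moving into the side
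$v<0$. If $\sigma(A)<1$, the ball of Theorem \ref{main}(b) lies in every Stein
neighborhood of $D^+$, but not in $D^+$.
\end{proof}

\section{Levi-flat hypersurfaces without hyperbolic holonomy}
In this section we prove Theorem \ref{holonomy}. In codimension one, exponential
contraction of the holonomy along long paths forces a hyperbolic loop. This principle
goes back to Sacksteder \cite{Sa}; for $\cC^1$ versions see \cite{DKN} and \cite{Hu}.
Navas \cite{Na} used the absence of hyperbolic fixed points to conjugate certain group
actions to ones with derivatives close to $1$. We prove the form of these ideas that
we need, selecting the times of contraction as in Pliss's lemma.

\begin{proposition}\label{almost}
Fix an atlas such that $\bigcup_j\widehat V_j$ contains no hyperbolic loop. For every
$\delta>0$ there are bounded functions $u_j$ on $V_j$, constant on the plaques, with
\[
    u_k-u_j\le\log b_{jk}+\delta\quad\text{on }V_j\cap V_k .
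\]
\end{proposition}

\begin{proof}
Translate the $t$-intervals of the charts $\widehat V_j$ so that their closures are
disjoint, and let $T\subset\R$ be their union. Cover each compact set
$\overline V_j\cap\overline V_k$ by finitely many small sets on which $t_j$ is a function
of $t_k$. We obtain a finite family $\Gamma$ of $\cC^1$ diffeomorphisms $\gamma$, each
defined near a compact interval $J_\gamma\subset T$, with the following properties.
\begin{itemize}
\item Each $\gamma$ is the holonomy transition between two of the charts $\widehat V_j$;
in particular, the plaques labelled $p$ and $\gamma(p)$ intersect.
\item For every $x\in V_j\cap V_k$ there is a $\gamma\in\Gamma$ with
$t_k(x)\in J_\gamma$, $t_j(x)=\gamma(t_k(x))$ and $b_{jk}(x)=|\gamma'(t_k(x))|$.
\end{itemize}
Choose $r>0$ such that, for all $\gamma\in\Gamma$ and $p\in J_\gamma$, the map $\gamma$
is defined on $[p-r,p+r]$ and satisfies $|\gamma'|\le e^\delta|\gamma'(p)|$ there.

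An {\em orbit} consists of points $p_0,\dots,p_N\in T$ $(N\ge0)$ and maps
$\gamma_l\in\Gamma$ such that $p_{l-1}\in J_{\gamma_l}$ and $p_l=\gamma_l(p_{l-1})$.
For an orbit put
\[
    a_l=\sum_{i=1}^l\bigl(\log|\gamma_i'(p_{i-1})|+\delta\bigr),\qquad 0\le l\le N .
\]
We claim that $a_N$ is bounded below by a constant independent of the orbit.

Let $B$ be a bound for all increments $|a_l-a_{l-1}|$, and let $B'=B+\log2$. Choose $m$
such that among any $m+1$ points of $T$ some two are at distance $\le r/2$. Suppose that
$a_N<-mB'$. For $\mu=0,\dots,m$ let $l_\mu<N$ be the last index $l$ with
$a_l\ge-\mu B'$. Then
\[
   -\mu B'\le a_{l_\mu}<-\mu B'+B,\qquad a_l<a_{l_\mu}\ \text{ for }l>l_\mu .
\]
Hence $l_0<\dots<l_m$, and $a_{l_{\mu+1}}\le a_{l_\mu}-\log2$. Two of these indices, say
$i<i'$, satisfy $|p_i-p_{i'}|\le r/2$. Let $I=[p_i-r,p_i+r]$. By induction on $l>i$, the
composition $\gamma_l\circ\dots\circ\gamma_{i+1}$ is defined on $I$, has derivative of
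modulus at most $e^{a_l-a_i}\le1$ there, and maps $I$ into $[p_l-r,p_l+r]$. For $l=i'$
the modulus is at most $1/2$, so the composition maps $I$ into itself. Its fixed point
determines a closed chain of plaques, and hence a hyperbolic loop in
$\bigcup_j\widehat V_j$. This contradiction proves the claim.

Let $u(p)$ be the infimum of $a_N$ over all orbits with $p_0=p$. Then $-mB'\le u\le0$.
Prefixing one step to an orbit shows that
\[
    u(p)\le\log|\gamma'(p)|+\delta+u(\gamma(p)),\qquad p\in J_\gamma .
\]
The functions $u_j=u\circ t_j$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holonomy}]
Suppose that $V$ contains no hyperbolic loop. Let $K\subset V$ be compact, and take an
atlas on $K$ inside $V$. For any $s>0$, the functions $e^{-su_j}$ from
Proposition \ref{almost} form an $s\delta$-weight of order $s$. As $\delta$ is arbitrary,
Lemma \ref{glue} gives $\sigma(K)\ge s$. So $\sigma(K)=+\infty$.

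Conversely, let $K'\subset V$ be a hyperbolic loop, which we may take piecewise smooth in
its leaf, and let $\lambda$ be the derivative of its holonomy. Let $K\subset V$ be a
compact neighborhood of $K'$, and let $s<\sigma(K)$. Take the weight $f$ of order $s$ from
Lemma \ref{gradient}, and divide the loop into arcs lying in single charts. The increments
of $\log f_j$ along these arcs add up to $\pm s\log|\lambda|$, and they are bounded
independently of $s$. Hence $\sigma(K)<+\infty$.

The last assertion follows from Theorem \ref{main}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{problem}]
Consider a loop in a leaf which is not one of the exceptional ones. Simplicity means that
a small transversal through its base point meets each nonexceptional leaf at most once.
The exceptional leaves meet the transversal in a countable set. So the holonomy of the
loop fixes a dense set of points, and is the identity. Thus $M$ has no hyperbolic loops,
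and Theorem \ref{holonomy} applies.
\end{proof}

\section{The critical case}
We compute the index for the hypersurface considered in \cite{BeF} and \cite[\S8]{FL}.
Write $z=e^{u+i\theta}$, and let
\[
    M=\{(z,w)\in\C^*\times\C\colon\Im(we^{iu})=0\}.
\]
Each local branch of $\theta$ gives a chart with the transverse coordinate
$t=we^{i\log z}=we^{iu}e^{-\theta}$. Increasing $\theta$ by $2\pi$ multiplies $t$ by
$e^{-2\pi}$. So the leaf $L_0=\{w=0\}$ contains hyperbolic loops, and the other leaves
are simply connected. The weights of order $s$ are the expressions $e^{-s\theta}q$, where
$q$ is a positive continuous single-valued function.

\begin{proposition}\label{worm}
If a compact set $K\subset M$ meets $L_0$ in the annulus $\{|u|\le b\}$, $b>0$, then
$\sigma(K)=\pi/(2b)$.
\end{proposition}

\begin{proof}
Let $0<s<\pi/(2b)$. The expression
\[
   e^{-s\theta}\bigl(\cos su+\Lambda|w|^s\bigr)=\Re e^{is\log z}+\Lambda|t|^s
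\]
is harmonic along the leaves, and it is positive near $K$ if $\Lambda$ is large. So
$\sigma(K)\ge s$.

Conversely, let $e^{-s\theta}q$ be a plurisuperharmonic weight near $K$. Restrict $q$ to
$L_0$, average it in $\theta$ and mollify it in $u$. We get a smooth function $q_0(u)>0$
with $q_0''+s^2q_0\le0$ on $[-b,b]$. If $a=\pi/(2s)\le b$, then
\[
  0\ge\int_{-a}^a(q_0''+s^2q_0)\cos su\,du=s\bigl(q_0(a)+q_0(-a)\bigr)>0,
\]
which is impossible.
\end{proof}

In this example the threshold $\sigma=1$ corresponds to the total winding $2b=\pi$, in
agreement with the value found by Bedford and Forn\ae ss \cite{BeF}. We now show that at
the threshold the answer depends on terms which are flat along $L_0$. Simon and
Stens\o nes \cite{SS} observed such a phenomenon for a worm domain with $\cC^{1,1}$
boundary. Like them, we use half-planes rotating about a displaced center.

\begin{proposition}\label{critical}
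Let $\varphi\not\equiv0$ be a smooth, even, convex function on $\R$ which vanishes to
infinite order at $0$. Put
\[
   \rho=u^2+(\Re w)^2+\varphi(\Im w)-\pi^2/4,\qquad A=M\cap\{\rho\le0\}.
\]
Then $A$ is a compact strongly pseudoconvex set, $0$ is a regular value of $\rho|_M$, and
$\sigma(A)=1$. The set $A$ is a Stein compact if and only if $\varphi>0$ on $\R\bs\{0\}$.
\end{proposition}

\begin{proof}
The function $\rho$ is a strongly plurisubharmonic exhaustion function of
$\C^*\times\C$, and $\sigma(A)=1$ by Proposition \ref{worm}. Parametrize $M$ by
$w=ve^{-iu}$, $v\in\R$. Then
\[
   v\,\di\rho/\di v=2(\Re w)^2+\varphi'(\Im w)\Im w .
\]
If this vanishes, then $\Re w=0$ and $\varphi(\Im w)=\varphi'(\Im w)=0$. If also
$\rho=0$, then $|u|=\pi/2$ and $\di\rho/\di u=2u\ne0$. So $0$ is a regular value.

Suppose that $\varphi(a)=0$ for some $a>0$, so that $\varphi=0$ on $[0,a]$. The annuli
$\{|u|\le\pi/2,\ w=i\eta\}$, $0\le\eta\le a$, have their boundaries in $A$, and the one
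with $\eta=0$ lies in $A$. By the continuity principle every Stein neighborhood of $A$
contains the point $(1,ia)\notin M$. Hence $A$ is not a Stein compact.

Suppose now that $\varphi>0$ on $\R\bs\{0\}$. At a point of $A$ with $w\in i\R\bs\{0\}$
we would have $|u|=\pi/2$ and hence $\rho>0$, so there are no such points. Thus, for every
$\e>0$, the set $A$ lies in the Stein manifold $\C^*\times G_\e$, where
\[
   G_\e=\C\bs\{i\eta\colon\eta\in\R,\ |\eta|\ge\e\}.
\]
On $G_\e$ choose the harmonic branches
\[
  \alpha_+=\arg(w+i\e)\in(-\tfrac\pi2,\tfrac{3\pi}2),\qquad
  \alpha_-=\arg(w-i\e)\in(-\tfrac{3\pi}2,\tfrac\pi2).
\]
On $A$ we have $\pm\Im((w\pm i\e)e^{iu})=\e\cos u\ge0$ and
$-\pi<\pm(\alpha_\pm+u)<2\pi$. Therefore $0\le\pm(\alpha_\pm+u)\le\pi$ on $A$. Let
$\Omega_\e\subset\C^*\times G_\e$ be defined by
\[
   \rho<\e,\qquad-\e<\pm(\alpha_\pm+u)<\pi+\e\quad\text{for both signs}.
\]
This is an open neighborhood of $A$, and it is Stein because $\alpha_\pm+u$ are
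pluriharmonic. On $\Omega_\e$ we have $\pm\Im((w\pm i\e)e^{iu})\ge-\e|w\pm i\e|$, whence
$\Im(we^{iu})=O(\e)$. So the sets $\Omega_\e$ form a basis of neighborhoods of $A$.
\end{proof}

By Theorem \ref{main}(c), the Stein compacts in Proposition \ref{critical} are not
uniformly $\cH$-convex. By Theorem \ref{general}, none of their neighborhoods in $M$ is a
Stein compact.

\end{document}
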